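\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{definition}{\textsc{Definition}}
\newtheorem{proposition}{\textsc{Proposition}}
\newtheorem{corollary}{\textsc{Corollary}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Nz}{\mathrm{N}_0}
\newcommand{\No}{\mathrm{N}_1}
\newcommand{\cext}{\!\cdot\!}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\dvg}{\mathsf{div}}

\title{Stable Equality and the Full Completeness\\
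of Martin-L\"of Type Theory for Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clairambault and Dybjer, correcting Seely, proved that extensional
Martin-L\"of type theories are biequivalent to locally cartesian closed
categories. The intended models of type theory are much more special:
types are partial equivalence relations on untyped programs. We determine
what these models validate. For $\Pi$, $\Sigma$, identity types and
disjoint finite sums, one principle is missing from the rules, namely
double negation elimination for identity types. Once it is added, every
untyped program which belongs to a type in all the models is equal in all
of them to a unique typed term. The proof rests on an embedding theorem.
Over any countable nontrivial partial combinatory algebra, for instance
Kleene's first, a countable locally cartesian closed category with an
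initial object embeds fully, with its structure, in uniform families of
modest sets if and only if its equalizers are closed under double negation.
\end{abstract}

\section{Introduction}

The rules of Martin-L\"of's extensional type theory are meant to be
justified by computation \cite{ML82}. A type says which untyped programs
are its elements and when two of them are equal. This explanation has a
standard mathematical form, in which types are partial equivalence
relations, or modest sets, over a partial combinatory algebra (pca), and
the rules are sound for it \cite{Beeson,Allen}. Are they all the rules
that it justifies?

The work of Seely \cite{Seely}, Curien \cite{Curien}, Hofmann
\cite{Hofmann}, and Clairambault and Dybjer \cite{CD} identifies the
models of the rules with locally cartesian closed categories (lcccs). So
the question is how far an arbitrary lccc is from an lccc of modest sets.
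Here we answer it for all the logical type formers: $\Pi$, $\Sigma$,
identity types, the unit type, the empty type and binary sums.

\paragraph{Stable equality.}
A true equation has a trivial realizer. Hence a constant program realizes
\[
\neg\neg\,\Id_T(a,b)\to \Id_T(a,b),
\]
although this type is not inhabited in general. We show that nothing else
is missing.

In categorical terms, call an lccc with an initial object
\emph{separated} if it satisfies this principle. Theorem~\ref{embedding}
says that the countable separated lcccs are exactly the countable full
sub-lcccs of categories of uniform families of modest sets, over any given
countable pca. No effectiveness is assumed. Thus every consistent
countable theory with stable equality has a model in which all functions
are Turing computable and function types contain all the computable
functions. Disjoint sums can be preserved too, if the machines have
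oracles.

In type-theoretic terms, call an untyped program \emph{valid} for a type
if it realizes that type over every pca and under every interpretation of
the type constants. Varying the pca reflects the open-ended character of
Martin-L\"of's programming language \cite{Howe}. Theorem~\ref{complete}
says that the valid programs, modulo equality in the models, are in
bijection with the typed terms, modulo judgemental equality.

\paragraph{Earlier work.}
Awodey and Rabe \cite{AR} proved extensional type theory complete for
Kripke models. Realizability is less well behaved: Rose \cite{Rose} showed
that already intuitionistic propositional logic is incomplete for Kleene's
version. L\"auchli \cite{Lauchli} recovered completeness by requiring
invariance under permutations. The closest result to ours is that of
Constable and Bickford \cite{CB}, who convert a uniform realizer of a
formula of minimal first-order logic into a proof. We follow them in
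taking uniformity as the notion of validity. Their formulas contain no
equality, and they do not quantify over functions. For the simply typed
lambda calculus there are Hindley's completeness theorem \cite{Hindley}
and its recent analogue by Barenbaum \cite{Barenbaum}. For partial
equivalence relations, Hyland, Robinson and Rosolini \cite{HRR} proved
definability at algebraic types, and Abramsky and Lenisa \cite{AL} at ML
types, using a special algebra of partial involutions.

\paragraph{The problem of function spaces.}
With extensional identity types, whether a term is well typed depends on
equations between higher-order functions, and these are undecidable
\cite{CCD}. We make no use of normal forms. Instead we start from a Henkin
model and realize each element by formal expressions built from names, so
that every function of the model becomes computable for trivial reasons.
The difficulty is the converse. The function space of two modest sets
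contains \emph{every} program that respects equality, and such a program
may inspect its input, run computations in parallel, or use general
recursion.

We run the program on a fresh name and read its output as a term, as in
normalization by evaluation \cite{BS}. When this fails, or does not
terminate, we give the names values which make the program incorrect. This
is a diagonal construction of the kind familiar from recursion theory.
When it succeeds for each value of the name, saturation of the model
bounds the depth of the term, and the term is a morphism of the category.

\paragraph{Scope.}
Our metatheory is classical. We do not treat natural numbers, and no
theorem of the same form can do so: with them, a constant program is valid
for exactly the true $\Pi^0_1$ sentences, so validity is not recursively
enumerable. We do not treat the intended semantics of W-types or universes
either.

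\paragraph{Plan of the paper.}
Section~\ref{sec:sep} introduces separated lcccs and their Henkin models,
and Section~\ref{sec:mod} the realizability semantics.
Section~\ref{sec:code} constructs a structure-preserving functor into
modest sets. Section~\ref{sec:rec} recovers morphisms from programs.
Section~\ref{sec:main} proves the two theorems. The routine proofs for
Section~\ref{sec:sep} are in the appendix.

\section{Separated Categories}\label{sec:sep}

\subsection{Closed Subobjects}

Let $\C$ be a countable lccc with an initial object $0$, which is
necessarily strict. For $B\xrightarrow{g}X\xrightarrow{f}\Gamma$ we write
$\Pi(f,g)\to\Gamma$ for the dependent product. If $g$ is a subobject $D$,
this is a subobject $\forall_fD$ of $\Gamma$. Put $\neg f=\forall_f0$.
Then $\gamma:\Delta\to\Gamma$ factors through $\neg f$ iff $\gamma^*X$ is
initial.

\begin{definition}
A subobject $D$ is \emph{closed} if $\neg\neg D=D$. The category $\C$ is
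\emph{separated} if all equalizers are closed.
\end{definition}

The category $\Set$ is separated. The category $\Set^{\to}$ is not, since
the diagonal of the object $2\to1$ is not closed. So stability of equality
does not follow from the other rules.

\begin{lemma}\label{closed}
\begin{itemize}
\item[(1)] Every $\neg f$ is closed, in particular $0\mono X$. Closed
subobjects are stable under pullback, composition and intersection.
\item[(2)] If $D\mono X$ is closed, then
$\forall_fD=\neg(\neg D\mono X\to\Gamma)$, which is closed.
\item[(3)] A subobject of $X_0+X_1$ is closed if its restrictions to $X_0$
and $X_1$ are.
\end{itemize}
\end{lemma}

\subsection{Henkin Models}

\begin{definition}
A \emph{Henkin model} is a functor $M:\C\to\Set$ which preserves finite
limits and such that, for each $f:X\to\Gamma$, the subset $M(\neg f)$ of
$M\Gamma$ is the complement of the image of $Mf$. A \emph{submodel} is a
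subfunctor which is itself a Henkin model.
\end{definition}

An \emph{element} of $M$ is an element of the disjoint union of the sets
$MX$, and $X$ is its \emph{sort}. We write $fx$ for $(Mf)(x)$ and
$X_\gamma$ for the fibre of $Mf$ over $\gamma$. Given
$B\xrightarrow{g}X\xrightarrow{f}\Gamma$, a \emph{section over $\gamma$}
is a function $\psi:X_\gamma\to MB$ with $g\psi(x)=x$. By evaluation, each
$\phi\in\Pi(f,g)_\gamma$ \emph{represents} a section $x\mapsto\phi(x)$.

\begin{lemma}\label{henkin}
Let $\C$ be separated and $M$ a Henkin model.
\begin{itemize}
\item[(1)] If $D\mono X$ is closed, then $\gamma\in M(\forall_fD)$ iff
$X_\gamma\subseteq MD$.
\item[(2)] A section over $\gamma$ is represented by at most one element.
\item[(3)] $M$ preserves the initial object and disjoint binary
coproducts.
\item[(4)] If $M$ is a submodel of $K$ and $D\mono X$, then
$MD=MX\cap KD$.
\end{itemize}
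\end{lemma}

Call a Henkin model $K$ \emph{saturated} if every decreasing sequence of
nonempty sets of the form $\{x\in KX\mid(\pi_n,x)\in KS_n\}$, with
$S_n\mono P_n\times X$ and $\pi_n\in KP_n$, has nonempty intersection. All
our ultraproducts are taken over a nonprincipal ultrafilter on $\Nat$.

\begin{lemma}\label{existence}
\begin{itemize}
\item[(1)] Ultraproducts of Henkin models are saturated Henkin models.
Each Henkin model is a submodel of its ultrapower.
\item[(2)] Any countable set of elements lies in a countable submodel. The
union of an increasing sequence of submodels is a submodel.
\item[(3)] If $S_0\geq S_1\geq\cdots$ are non-initial subobjects of $X$,
there is a saturated $K$ with $\bigcap_nKS_n\neq\emptyset$.
\end{itemize}
\end{lemma}

\section{Realizability}\label{sec:mod}

\subsection{Uniform Families of Modest Sets}

For pcas and modest sets we refer to van Oosten \cite{vO}. Our pcas are
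countable and have more than one element. We write $\kk,\sss$ for the
combinators, and $\langle a,b\rangle$, $\mathsf{tt}$, $\mathsf{ff}$ for
the usual pairs and booleans defined from them. A \emph{modest set} over
$A$ is a set with a relation ``$a\in A$ realizes $x$'' such that each
element has a realizer and each $a$ realizes at most one element. An
element $e$ \emph{tracks} a function $\psi$ if $e\cdot a$ is defined and
realizes $\psi(x)$ whenever $a$ realizes $x$.

We use families of pcas $(A_i)_{i\in I}$ on a common set $A$, in two
settings.
\begin{description}
\item[Plain.] All $A_i$ are equal to one given pca $A$.
\item[Oracle.] $A=\Nat$, and each $i$ comes with a partial function $o_i$
from $\Nat$ to $\{0,1\}$. In $A_i$, the application $e\cdot a$ is the
result of running the $e$-th deterministic oracle machine on $a$ with
oracle $o_i$. A query outside the domain of $o_i$ makes the run diverge.
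\end{description}
In the oracle setting the universal machine and the $s$-$m$-$n$ functions
do not depend on the oracle. So neither do $\kk$ and $\sss$.

\begin{definition}
The objects of $\Mod_I$ are families $(X_i)_{i\in I}$ where $X_i$ is a
modest set over $A_i$. The morphisms are families of functions
$X_i\to Y_i$ which are all tracked by a single $e\in A$.
\end{definition}

The usual constructions, applied at each index, make $\Mod_I$ an lccc with
disjoint finite coproducts. In particular, an element of $\Pi(f,g)$ is a
pair $(\gamma,\psi)$ where $\psi$ is a tracked section over $\gamma$. It
is realized by $\langle a,e\rangle$ when $a$ realizes $\gamma$ and $e$
tracks $\psi$. It follows that $\Mod_I$ is separated: the double negation
of an equalizer $E\mono X$ has the same elements as $E$, and the realizers
of $E$ are those inherited from $X$.

\subsection{Realizability Models of Type Theory}

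We present type theory as a category with families (cwf), as in
\cite{CD,CCD}. Fix a finite list of type constants, each declared in a
context formed from the earlier ones. Term constants and axioms can be
treated as hypotheses. Let $\T$ be the free cwf on this list which
supports $\Pi$, $\Sigma$, extensional identity types $\Id$, the unit type
$\No$, the empty type $\Nz$ and binary sums, and which has terms of the
types
\[
\neg\,\Id_{S+T}(\mathrm{inl}\,a,\mathrm{inr}\,b)
\qquad\mbox{and}\qquad
\neg\neg\,\Id_T(a,b)\to\Id_T(a,b).
\]
Here $\neg T$ is $T\to\Nz$. The first axiom is the usual disjointness of
sums. Freeness refers to strict morphisms; the free cwf exists because
these notions are generalized algebraic \cite{Cartmell}. Equality of terms
in $\T$ is judgemental equality.

Every context of $\T$ is isomorphic to a closed type. By \cite{CD} the
category of contexts is therefore an lccc, in which each morphism into
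$\Gamma$ is isomorphic over $\Gamma$ to a projection
$\Gamma\cext T\to\Gamma$. It is countable, has disjoint finite coproducts,
and is separated.

\begin{definition}\label{model}
A \emph{realizability model} over a pca $A$ consists of a functor $M$ from
contexts to sets preserving finite limits and finite coproducts, and of a
modest set structure on each fibre $T_\gamma$ of each
$M(\Gamma\cext T)\to M\Gamma$, such that:
\begin{itemize}
\item the canonical bijection $T[\delta]_\gamma\to T_{\delta\gamma}$
preserves and reflects realizers;
\item an element of $\No$ or of an identity type has the sole realizer
$\kk$;
\item the realizers of $(x,y)\in\Sigma(S,T)_\gamma$ are the
$\langle a,b\rangle$ where $a$ realizes $x$ and $b$ realizes $y$;
\item the realizers of $\mathrm{inl}\,x$ and $\mathrm{inr}\,y$ are
likewise the $\langle\mathsf{tt},a\rangle$ and the
$\langle\mathsf{ff},b\rangle$;
\item the realizers of $\phi\in\Pi(S,T)_\gamma$ are the trackers of
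$x\mapsto\phi(x)$, and every tracked function which sends each
$x\in S_\gamma$ into $T_x$ is of this form.
\end{itemize}
\end{definition}

Identifying each element with its set of realizers gives the familiar
description: one chooses families of partial equivalence relations for the
constants, and the clauses determine all other types.

\begin{definition}
A \emph{program} is a closed term built from $\kk$ and $\sss$ by
application. It is \emph{valid} for a closed type $T$ if, in every
realizability model over every pca, it is defined and realizes an element
of $T$.
\end{definition}

\section{Coding Elements by Programs}\label{sec:code}

In this section and the next, $\C$ is a countable separated lccc with
chosen limits and dependent products, and we work in one of the two
settings. In the oracle setting we also assume that $\C$ has disjoint
binary coproducts, and we identify $M(1+1)$ with $\{0,1\}$.

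\subsection{Worlds}

Let $\sigma$ range over finite sequences of numbers, and let $\sigma j$ be
$\sigma$ followed by $j$. A \emph{name} is a nonempty sequence. Using
numerals and pairing, fix constructors on $A$,
\[
[\sigma],\qquad \star,\qquad \map_f(t),\qquad \pair_{f,g}(t,t'),\qquad
\lam_{f,g}(t,e),
\]
indexed respectively by names, by nothing, by morphisms, by cospans and by
composable pairs. They are injective, have disjoint images, and each is
computable without an oracle.

A \emph{dialogue} is a possibly infinite tree with leaves $\ret(t)$ or
$\dvg$ and inner nodes $\ask(q,\tau_0,\tau_1)$, where $t,q\in A$. The
dialogue $e\bullet a$ records the run of $e$ on $a$ for all possible
answers to its queries. It does not depend on the oracle. In the plain
setting it is $\ret(e\cdot a)$, or $\dvg$ if $e\cdot a$ is undefined, and
we omit $\ask$ throughout. An \emph{expression} is an element of $A$ or a
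dialogue.

\begin{definition}\label{world}
A \emph{world} is a Henkin model $M$ with a partial function $v$ from
names to elements, such that for every sequence $\sigma$ and every element
$x$ there is $j$ with $v(\sigma j)=x$. The relation $t\Vdash x$ between
expressions and elements, read ``$t$ \emph{codes} $x$'', is generated
inductively as follows.
\begin{enumerate}
\item $[\sigma]\Vdash v(\sigma)$ if $v(\sigma)$ is defined.
\item $\star$ codes the element of $M1$.
\item If $f:X\to Y$ and $t\Vdash x\in MX$, then $\map_f(t)\Vdash fx$.
\item If $X\xrightarrow{f}Z\xleftarrow{g}Y$, $t\Vdash x\in MX$,
$t'\Vdash y\in MY$ and $fx=gy$, then
$\pair_{f,g}(t,t')\Vdash(x,y)\in M(X\times_ZY)$.
\item Let $B\xrightarrow{g}X\xrightarrow{f}\Gamma$,
$t\Vdash\gamma\in M\Gamma$ and $\phi\in\Pi(f,g)_\gamma$. If
$e\bullet[\sigma]\Vdash\phi(v(\sigma))$ for all $\sigma$ with
$v(\sigma)\in X_\gamma$, then $\lam_{f,g}(t,e)\Vdash\phi$.
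\item If $t\Vdash x$, then $\ret(t)\Vdash x$. If $q\Vdash b\in M(1+1)$ and
$\tau_b\Vdash x$, then $\ask(q,\tau_0,\tau_1)\Vdash x$.
\end{enumerate}
\end{definition}

An expression codes at most one element, by induction on derivations. For
rule~5 this uses that $v$ is surjective, and Lemma~\ref{henkin}(2).

\begin{definition}
An element $e\in A$ \emph{acts as} a section $\psi$ over $\gamma$ if
$e\bullet[\sigma]\Vdash\psi(v(\sigma))$ whenever $v(\sigma)\in X_\gamma$.
A world is \emph{exact} if, for all $f,g,\gamma$, every section as which
some $e$ acts is represented.
\end{definition}

\subsection{The Functor $F$}

Worlds are countable. Let $I$ be a set containing a copy of every exact
world. In the oracle setting give the world $w$ the oracle with $o_w(q)=b$
iff $q\Vdash b\in M_w(1+1)$. By rule~6, in both settings,
\begin{equation}\label{run}
e\bullet a\Vdash x\quad\mbox{iff}\quad
e\cdot a\mbox{ is defined in $A_w$ and }e\cdot a\Vdash x.
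\end{equation}
Let $(FX)_w$ be $M_wX$, with each element realized by its codes in $A$,
and let $(Ff)_w=M_wf$. The latter is tracked uniformly by $\map_f$.

\begin{proposition}\label{preserve}
The functor $F:\C\to\Mod_I$ preserves finite limits, dependent products
and the initial object. In the oracle setting it preserves binary
coproducts.
\end{proposition}
\begin{proof}
In each case we show that the comparison morphism is bijective at every
index and has a uniformly tracked inverse. For the terminal object and
pullbacks, bijectivity holds because $M_w$ preserves them, and the
inverses are tracked by $\star$ and $\pair_{f,g}$. The family $F0$ is
empty.

The comparison $F\,\Pi(f,g)\to\Pi(Ff,Fg)$ is injective by
Lemma~\ref{henkin}(2). Let $\langle t,e\rangle$ realize $(\gamma,\psi)$.
By (\ref{run}), $e$ acts as $\psi$. By exactness some $\phi$ represents
$\psi$, and then $\lam_{f,g}(t,e)\Vdash\phi$. So the comparison is
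surjective and $\lam_{f,g}$ tracks its inverse.

The comparison $FX_0+FX_1\to F(X_0+X_1)$ is bijective by
Lemma~\ref{henkin}(3). Let $\chi:X_0+X_1\to1+1$ be the evident map. Given
a code $t$, ask the oracle about $\map_\chi(t)$, and let $b$ be the
answer. The pullback of $\chi$ and $b:1\to1+1$ has a canonical isomorphism
$h$ to $X_b$. So $\map_h(\pair_{\chi,b}(t,\star))$ codes the required
element of $X_b$.
\end{proof}

We have yet to show that there are any exact worlds.

\section{Recovering Morphisms from Programs}\label{sec:rec}

\subsection{Predictions}

Let $K$ be a Henkin model. A \emph{condition} is a partial function $r$
from names to elements of $K$ or the symbol $\bot$, whose domain is
contained in a finitely branching tree of sequences. A sequence $\sigma$
is \emph{free} for $r$ if no proper extension of $\sigma$ is in the domain
of $r$. For any $\sigma$, all but finitely many $\sigma j$ are free and
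outside the domain. A world $(M,v)$ \emph{extends} $r$ if $M$ is a
submodel of $K$, $v(\sigma)=r(\sigma)$ wherever $r(\sigma)$ is an element,
and $v(\sigma)$ is undefined wherever $r(\sigma)=\bot$.

\begin{definition}
For $\sigma$ free for $r$, the relation $r,\sigma\vdash t:x$, read ``$x$
is the \emph{prediction} for $t$ at $(r,\sigma)$'', is generated by rules
1--4 and 6 of Definition~\ref{world}, with $K$ for $M$ and $r$ for $v$
(counting $\bot$ as undefined), and by the following rule.
\begin{itemize}
\item[$5'$.] Let $r,\sigma\vdash t:\gamma\in K\Gamma$ and
$\phi\in\Pi(f,g)_\gamma$. If
\[
r[\sigma j\mapsto x],\sigma j\vdash e\bullet[\sigma j]:\phi(x)
\qquad\mbox{for all $j\in\Nat$ and $x\in X_\gamma$},
\]
then $r,\sigma\vdash\lam_{f,g}(t,e):\phi$.
\end{itemize}
We write $\vdash_n$ for derivability with height at most $n$ in the
variant where rule~$5'$ has only the premises with $j=0$.
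\end{definition}

As before, an expression has at most one prediction, for $\vdash$ and for
each $\vdash_n$. The relations $\vdash_n$ increase with $n$, and
$\vdash_0$ is empty. The \emph{sorting} of $r$ is the partial function
which sends a name to the sort of its value, when that value is an
element.

\begin{lemma}[Definability]\label{definable}
\begin{itemize}
\item[(1)] Given a sorting $\Theta$, a sequence $\sigma$, an expression
$t$, an object $Y$ and a number $n$, there are names $a_1,\dots,a_m$ in
the domain of $\Theta$, a closed subobject $D$ of $P=\prod_i\Theta(a_i)$
and a morphism $u:D\to Y$ with the following property. For every Henkin
model $K$, every condition $r$ with sorting $\Theta$ for which $\sigma$ is
free, and every $y\in KY$,
\[
r,\sigma\vdash_n t:y\quad\mbox{iff}\quad \pi\in KD\mbox{ and }y=u\pi,
\qquad\mbox{where }\pi=(r(a_1),\dots,r(a_m)).
\]
\item[(2)] Suppose that $r,\sigma\vdash_n t:\gamma$, that $\psi$ is a
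section over $\gamma$, and that
$r[\sigma0\mapsto x],\sigma0\vdash_n e\bullet[\sigma0]:\psi(x)$ for all
$x\in X_\gamma$. Then $\psi$ is represented.
\end{itemize}
\end{lemma}
\begin{proof}
We prove (1) by induction on $n$, using Lemma~\ref{closed} to see that the
subobjects we form are closed. If $n=0$, or if no rule can give $t$ a
value of sort $Y$, take $D=0$. For a name take a projection, and for
$\star$ the identity of $1$. In the other cases apply the induction
hypothesis to the premises, at the sorts that the rule requires. By
pulling back along projections we may use one list of names for all of
them.

For $\ret$ there is nothing to do, and for $\map_f$ we compose with $f$.
For $\pair_{f,g}$, with premises given by $(D,u)$ and $(D',u')$, take the
equalizer of $fu$ and $gu'$ in $D\cap D'$ with its map to the pullback.
For $\ask$, let the query be given by $(D,u)$ and the branches by
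$(D_0,u_0)$ and $(D_1,u_1)$. Then $D=u^{-1}(0)+u^{-1}(1)$. Take the
subobject $(u^{-1}(0)\cap D_0)+(u^{-1}(1)\cap D_1)$, with $u_b$ on the
$b$-th summand.

For $\lam_{f,g}(t,e)$, let $t$ be given by $D\mono P$ and $u:D\to\Gamma$.
Let $e\bullet[\sigma0]$, for the sorting $\Theta[\sigma0\mapsto X]$ and
the sequence $\sigma0$, be given by $D'\mono P\times X$ and $u':D'\to B$.
Put $Z=D\times_\Gamma X$, with projection $p:Z\to D$. Let $Z'$ be the
equalizer in $Z\cap D'$ of $gu'$ and the projection to $X$. It is closed
in $Z$, so $E=\forall_pZ'$ is closed in $D$ and hence in $P$. Since
$E\times_\Gamma X$ is contained in $Z'$, the morphism $u'$ restricts to a
morphism $E\times_\Gamma X\to B$ over $X$. Let $\hat u:E\to\Pi(f,g)$ be
its transpose.

By Lemma~\ref{henkin}(1), $\pi\in KE$ iff $\pi\in KD$ and, for every
$x\in X_{u\pi}$, the pair $(\pi,x)$ is in $KD'$ and $u'(\pi,x)$ lies over
$x$. In that case $\hat u\pi$ represents the section $x\mapsto u'(\pi,x)$,
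and it is the only element which does. So $(E,\hat u)$ is as required.
The hypotheses of (2) say that $\pi\in KE$ and that $\psi$ is this
section, so (2) follows as well.
\end{proof}

For the rest of the section $K$ is saturated.

\begin{lemma}[Bounded height]\label{bounded}
\begin{itemize}
\item[(1)] Suppose that for each $x\in X_\gamma$ there is $n$ such that
$e\bullet[\sigma0]$ has a $\vdash_n$-prediction of sort $B$ at
$(r[\sigma0\mapsto x],\sigma0)$. Then one $n$ works for all $x$.
\item[(2)] If $r,\sigma\vdash t:x$, then $r,\sigma\vdash_n t:x$ for some
$n$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{definable}, the set of $x\in X_\gamma$ for which $n$
does not work has the form
$\{x\mid fx=\gamma\mbox{ and }(\pi_n,x)\in K(\neg D_n)\}$. These sets
decrease and have empty intersection. By saturation one of them is empty.
(2) Use induction on the derivation, with (1) for rule~$5'$.
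\end{proof}

\begin{lemma}[Correctness of predictions]\label{correct}
Let $r,\sigma\vdash t:x$ and let the world $(M,v)$ extend $r$. Then $x$ is
an element of $M$, and $t\Vdash y$ implies $y=x$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{bounded} and~\ref{definable}, $x=u\pi$, where $\pi\in KD$
is a tuple of values of $r$. These values lie in $M$. So $\pi\in MD$ by
Lemma~\ref{henkin}(4), and $x$ lies in $M$.

The second claim is by induction on the derivation of the prediction. Only
rule~$5'$ needs an argument. Suppose that $\lam_{f,g}(t,e)$ has prediction
$\phi$ and codes $\phi'$. By induction both lie over the same $\gamma$.
For $x\in MX$ over $\gamma$, choose $j$ with $v(\sigma j)=x$. The world
extends $r[\sigma j\mapsto x]$, so the induction hypothesis for
$e\bullet[\sigma j]$ gives $\phi'(x)=\phi(x)$. Both $\phi$ and $\phi'$ lie
in $M$, so Lemma~\ref{henkin}(2) for $M$ shows that they are equal.
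\end{proof}

\subsection{Refutations}

\begin{lemma}\label{three}
Let $B\xrightarrow{g}X\xrightarrow{f}\Gamma$, let
$r,\sigma\vdash t:\gamma\in K\Gamma$, and let $t,e\in A$. At least one of
the following holds.
\begin{itemize}
\item[(a)] $\lam_{f,g}(t,e)$ has a prediction at $(r,\sigma)$.
\item[(b)] For some $j$ and $x\in X_\gamma$, $e\bullet[\sigma j]$ has no
prediction at $(r[\sigma j\mapsto x],\sigma j)$.
\item[(c)] There is a finite extension $r'$ of $r$ such that $e$ acts as a
section over $\gamma$ in no world extending $r'$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that (b) fails, and call the predictions $\psi_j(x)$. If some
$\psi_j(x)$ is not an element of $KB$ over $x$, take
$r'=r[\sigma j\mapsto x]$. If $\psi_j(x)\neq\psi_l(x)$ for some $j,l,x$,
take $r'=r[\sigma j\mapsto x,\sigma l\mapsto x]$. In both cases (c) holds
by Lemma~\ref{correct}. Otherwise all $\psi_j$ are the same section. It is
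represented by Lemmas~\ref{bounded} and~\ref{definable}(2), so rule~$5'$
gives (a).
\end{proof}

A condition \emph{refutes} $t$ if $t$ codes nothing in any world extending
it.

\begin{lemma}[Refutation]\label{refute}
If $t$ has no prediction at $(r,\sigma)$, then some condition extending
$r$ refutes $t$.
\end{lemma}
\begin{proof}
We claim that either a finite extension of $r$ refutes $t$, or we can
\emph{descend} to a triple $(r_1,\sigma_1,t_1)$ such that:
\begin{itemize}
\item $(r_1,\sigma_1)$ is $(r,\sigma)$ or has the form
$(r[\sigma j\mapsto x],\sigma j)$;
\item $t_1$ has no prediction at $(r_1,\sigma_1)$;
\item in a world extending $r_1$, every derivation of $t\Vdash y$ has a
premise about $t_1$.
\end{itemize}

If $t$ is $\dvg$, or an element of $A$ outside the images of the
constructors, then $r$ refutes it. If $t$ is $[a]$, then $r(a)$ is $\bot$
or undefined, and $r[a\mapsto\bot]$ refutes it. The expression $\star$
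always has a prediction.

In the remaining cases, consider the arguments of $\ret$, $\map$ or
$\pair$, or the first argument of $\ask$ or $\lam$. If one of these has no
prediction, descend to it. If their predictions have the wrong sorts, or
violate the equation in rule~4, then $r$ refutes $t$ by
Lemma~\ref{correct}. Since $t$ has no prediction, two possibilities are
left. If $t=\ask(q,\tau_0,\tau_1)$ and $q$ has prediction $b$, descend to
$\tau_b$. If $t=\lam_{f,g}(t',e)$ and $t'$ has prediction $\gamma$, apply
Lemma~\ref{three}. In case (b) descend to $e\bullet[\sigma j]$, and in
case (c) the condition $r'$ refutes $t$. In these last two descents the
third requirement holds because, by Lemma~\ref{correct}, any derivation
for $t$ uses the predicted $b$ or $\gamma$. This proves the claim.

Now descend as long as possible. If the process stops, the condition
refuting the last expression also refutes $t$. Otherwise the new names lie
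on a single branch, so the union of the conditions is a condition. In a
world extending it, a derivation for $t$ would have an infinite branch.
Derivations are well founded, so there is none.
\end{proof}

\subsection{Construction of Exact Worlds}

\begin{proposition}\label{exact}
Every condition over a saturated $K$ is extended by an exact world.
\end{proposition}
\begin{proof}
Starting from the given condition we build conditions
$r_0\subseteq r_1\subseteq\cdots$ and countable submodels
$M_0\subseteq M_1\subseteq\cdots$ of $K$. Here $M_n$ is any countable
submodel which contains its predecessor and the values of $r_n$. There are
two kinds of task. Each $M_n$ gives rise to countably many, so we can
arrange that each is treated at some stage $m\geq n$.

\emph{A sequence $\sigma$ and an element $x$ of $M_n$.} Choose $\sigma j$
outside the domain of $r_m$ and give it the value $x$.

\emph{A composable pair $f,g$, an element $\gamma\in M_n\Gamma$ and
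$e\in A$.} Extend $r_m$ to a condition $r$ in which some name $a$ has the
value $\gamma$. Choose $\sigma$ free for $r$ and apply Lemma~\ref{three}
with $t=[a]$. In case (a) let $r_{m+1}=r$. In case (b) let $r_{m+1}$ be an
extension of $r[\sigma j\mapsto x]$ which refutes $e\bullet[\sigma j]$. In
case (c) let $r_{m+1}=r'$.

Let $M=\bigcup_nM_n$, and let $v$ be $\bigcup_nr_n$ with the entries
$\bot$ removed. The tasks of the first kind make $(M,v)$ a world, and it
extends every $r_n$. Suppose that $e$ acts as $\psi$ over $\gamma$ in this
world. Then the corresponding task was in case (a). The prediction $\phi$
for $\lam_{f,g}([a],e)$ lies in $M$ by Lemma~\ref{correct}. For $x\in MX$
over $\gamma$, choose $j$ with $v(\sigma j)=x$. The same lemma, applied to
$e\bullet[\sigma j]$, gives $\psi(x)=\phi(x)$. So $\phi$ represents
$\psi$.
\end{proof}

\section{The Completeness Theorems}\label{sec:main}

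\subsection{The Embedding}

\begin{theorem}\label{embedding}
Let $\C$ be a countable lccc with an initial object.
\begin{itemize}
\item[(1)] Fix any pca $A$. Then $\C$ is separated iff, for some set $I$,
there is a full and faithful functor $\C\to\Mod_I$ in the plain setting
over $A$ which preserves finite limits, dependent products and the initial
object.
\item[(2)] If $\C$ is separated and has disjoint binary coproducts, there
is such a functor in the oracle setting which also preserves them.
\end{itemize}
\end{theorem}
\begin{proof}
A functor as in (1) preserves equalizers and negation and reflects
isomorphisms. Since $\Mod_I$ is separated, so is $\C$. For the converse
and for (2), by Proposition~\ref{preserve} it remains to show that $F$ is
faithful and full.

\paragraph{Faithfulness.}
Let $u\neq u':X\to Y$. Their equalizer $E$ is closed and proper, so
$\neg E$ is not initial. By Lemma~\ref{existence} there are a saturated
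$K$ and $x\in KX$ with $ux\neq u'x$. Give some name the value $x$ and
extend this condition to an exact world. There $Fu$ and $Fu'$ differ.

\paragraph{Fullness.}
Since $F$ preserves exponentials, it suffices to consider a morphism
$F1\to FY$. This is a family of elements $y_w$ with a tracker $e$. The
dialogue $\tau=e\bullet\star$ codes $y_w$ in every exact world $w$. All
predictions below are at the empty condition and the empty sequence.

Let $K$ be saturated. Then $\tau$ has a prediction: otherwise
Lemma~\ref{refute} and Proposition~\ref{exact} give an exact world in
which $\tau$ codes nothing. The prediction has sort $Y$, by
Lemma~\ref{correct} for any exact world inside $K$. Let $D_n\mono1$ and
$u_n:D_n\to Y$ be given by Lemma~\ref{definable} for $\tau$ and the empty
sorting. They do not depend on $K$. By Lemma~\ref{bounded}, some $KD_n$ is
nonempty.

This holds for every saturated $K$. By Lemma~\ref{existence}(3),
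$\neg D_0\cap\dots\cap\neg D_n$ is therefore initial for some $n$. Since
the relations $\vdash_m$ increase with $m$, it follows that $KD_n$ is
nonempty for every $K$. Hence $\neg D_n$ is initial, again by
Lemma~\ref{existence}(3). As $D_n$ is closed, $D_n=1$, and $u_n$ is a
morphism $1\to Y$.

Finally let $w\in I$, and let $K$ be the ultrapower of $M_w$. The
prediction for $\tau$ in $K$ is the value of $u_n$, by
Lemma~\ref{bounded} and the uniqueness of $\vdash_m$-predictions. It is
also $y_w$, by Lemma~\ref{correct}. So the given morphism is $Fu_n$.
\end{proof}

Evaluating $F$ at a single index gives a model existence theorem.

\begin{corollary}\label{single}
Every countable separated lccc with $0\not\cong1$ has a functor to modest
sets over Kleene's first algebra which preserves finite limits, dependent
products and the initial object. These functors are jointly faithful.
\end{corollary}

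Coproducts cannot be added to this corollary, so Theorem~\ref{embedding}(2)
would be false without oracles. Take a countable subcategory of $\Set$
closed under all the structure and containing zero, successor and a
noncomputable $\chi:\Nat\to1+1$. If its functor preserved $1+1$, we could
compute $\chi$ from the trackers of these three morphisms.

\subsection{Full Completeness}

\begin{theorem}\label{complete}
Let $T$ be a closed type of $\T$. For every program $e$ valid for $T$
there is exactly one closed term $u$ of type $T$ such that $e$ realizes
the value of $u$ in every realizability model. Every closed term arises in
this way.
\end{theorem}

The last sentence is the usual soundness theorem, proved by erasing types;
constant programs realize the two axioms. For the rest we apply
Theorem~\ref{embedding}(2) to the category of contexts of $\T$. We first
turn exact worlds into realizability models, and then compare an arbitrary
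model with one of these.

Let $T$ be a type in context $\Gamma$, and suppose that we are given a
modest set structure over $A_w$ on each fibre $T_\gamma$, for all $w\in I$
and $\gamma\in M_w\Gamma$. Its \emph{total object} in $\Mod_I$ has the
same elements as $F(\Gamma\cext T)$, with $x\in T_\gamma$ realized by
$\langle c,a\rangle$ when $c$ codes $\gamma$ and $a$ realizes $x$. Call
the structure \emph{adequate} if the identity functions form an
isomorphism between the total object and $F(\Gamma\cext T)$.

\begin{lemma}\label{unfold}
There are realizability models $N_w$ over $A_w$, with underlying functors
$M_w$, which together give an adequate structure on every type.
\end{lemma}
\begin{proof}
Realizing each $x\in T_\gamma$ by its codes is adequate. Moreover, the
clauses of Definition~\ref{model} produce adequate structures from
adequate ones. Indeed, on total objects they compute the pullback (for
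substitution), the composite (for $\Sigma$), the equalizer (for $\Id$),
the terminal and initial objects and the coproduct over $F\Gamma$, and the
dependent product. The type formers compute the same constructions in the
category of contexts, and $F$ preserves them. For $\Pi$, the invertibility
of the comparison morphism also shows that the tracked functions are
exactly those of the form $x\mapsto\phi(x)$.

Now form the cwf with the same contexts, substitutions and terms as $\T$,
whose types are types of $\T$ equipped with an adequate structure. The
clauses are fibrewise, so they commute strictly with substitution. Hence
this cwf supports all the type formers and axioms, and the forgetful map
to $\T$ is a strict morphism. By freeness it has a strict section which
equips each constant with its codes. The section assigns an adequate
structure to every type, in accordance with all the clauses.
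\end{proof}

\begin{lemma}\label{product}
If two realizability models have the same underlying functor, then a valid
program realizes the same element in both.
\end{lemma}
\begin{proof}
Let the pcas be $A$ and $A'$. The product $A\times A'$ is a pca under
componentwise application. Let $(a,a')$ realize $x$ when $a$ realizes $x$
in the first model and $a'$ realizes $x$ in the second. Every element has
realizers in both models, so $(e,e')$ tracks a function iff $e$ and $e'$
both track it. This gives the clause for $\Pi$, and the other clauses hold
componentwise. So we have a realizability model. A valid program realizes
some element in it, and hence realizes that element in each factor.
\end{proof}

Regard a realizability model as a structure for a countable first-order
language. There is a sort for the pca and one for each context, and there
are symbols for $\kk$, $\sss$, the graph of application, the substitutions
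and the realizability relations. Apart from countability of the pca,
Definition~\ref{model} is first-order. In particular, its last requirement
says that if for each $x\in S_\gamma$ there is $y\in T_x$ such that $e$
sends all realizers of $x$ to realizers of $y$, then $e$ realizes an
element of $\Pi(S,T)_\gamma$.

\begin{lemma}\label{transfer}
Every realizability model $N$ is elementarily equivalent to a
realizability model whose underlying functor is $M_w$ for some $w\in I$.
\end{lemma}
\begin{proof}
The underlying functor of $N$ is a Henkin model. For every morphism is
isomorphic to a projection $\Gamma\cext S\to\Gamma$, and
$(\neg S)_\gamma$ is nonempty iff $S_\gamma$ is empty, the empty function
being tracked by anything. So the underlying functor $K$ of the ultrapower
$N^*$ is a saturated Henkin model. Carry out the construction of
Proposition~\ref{exact} in $K$. By the L\"owenheim--Skolem theorem we can
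choose the $M_n$ to be the underlying functors of an increasing sequence
of countable elementary substructures of $N^*$. Their union is a countable
elementary substructure, and after renaming its elements it is the
required model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
Let $e$ be valid for $T$. It realizes an element $y_w$ in each $N_w$. One
oracle machine evaluates $e$ in all the $A_w$, and by adequacy one machine
converts the result to a code of $y_w$. So $(y_w)$ is a global element of
$F(1\cext T)$. Since $F$ is full and faithful, there is exactly one closed
term $u$ whose value in each $N_w$ is $y_w$.

Let $N$ be any realizability model. Take $N'$ elementarily equivalent to
$N$, with underlying functor $M_w$. By Lemma~\ref{product} for $N'$ and
$N_w$, the program $e$ realizes the value of $u$ in $N'$. This is a
first-order statement, so it holds in $N$.
\end{proof}

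Without binary sums, a single pca suffices for ordinary completeness.

\begin{corollary}
Omit binary sums from $\T$ and from Definition~\ref{model}, and fix a pca
$A$, for instance Kleene's first algebra. A closed type has a closed term
iff one element of $A$ realizes an element of it in every model over $A$.
Two terms are judgementally equal iff they are equal in every model over
$A$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{embedding}(1). Lemma~\ref{unfold} and the first paragraph
of the preceding proof apply in the plain setting. The claim about
equality is the faithfulness of $F$.
\end{proof}

\appendix
\section{Proofs of Section~\ref{sec:sep}}

\begin{proof}[Proof of Lemma~\ref{closed}]
(1) Let $S=\neg f$. The object $X\times_\Gamma S$ is initial, so $f$
factors through $\neg S$. Hence $X\times_\Gamma\neg\neg S$ maps to
$\neg S\cap\neg\neg S=0$ and is initial. This gives $\neg\neg S\leq S$,
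and the reverse inclusion always holds. The subobject $0$ is the negation
of the identity. Negation commutes with pullback, so closed subobjects are
stable under pullback. If $E\mono D$ and $D\mono X$ are closed, the double
negation of $E$ in $X$ lies in $D$. It therefore equals the double
negation of $E$ in $D$, which is $E$. An intersection is a pullback
followed by a composition.

(2) A morphism $\gamma$ factors through $\forall_fD$ iff
$\gamma^*X\to X$ factors through $D=\neg\neg D$. This holds iff
$\gamma^*(\neg D)$ is initial.

(3) Coproducts are stable under pullback, so a subobject of $X_0+X_1$ is
the sum of its two restrictions. Restriction commutes with $\neg\neg$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{henkin}]
(1) follows from Lemma~\ref{closed}(2) by applying the definition of a
Henkin model twice.

(2) Let $Q=\Pi(f,g)\times_\Gamma\Pi(f,g)$, and let
$E\mono Q\times_\Gamma X$ be the equalizer of the two evaluation maps. It
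is closed. By the universal property of $\Pi(f,g)$, its universal
quantification along the projection to $Q$ is the diagonal. Now apply (1).

(3) We have $0=\neg\,\mathrm{id}_1$, so $M0$ is empty. In a disjoint
coproduct the injections are monic and $X_1=\neg X_0$. So $MX_1$ is the
complement of $MX_0$.

(4) An element of $MX\setminus MD$ lies in $M(\neg D)\subseteq K(\neg D)$,
and hence not in $KD$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{existence}]
(1) The definition of a Henkin model is first-order in a countable
language. Apply \L o\'s's theorem and the $\aleph_1$-saturation of
nonprincipal ultraproducts over $\Nat$ \cite{CK}. Since sorts may be
empty, an element of an ultraproduct is represented by a sequence defined
on a set in the ultrafilter.

(2) The first claim is the L\"owenheim--Skolem theorem. The second holds
because increasing unions commute with finite limits and with images.

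(3) First let $S$ be non-initial. We build a chain
$S=Z_0\leftarrow Z_1\leftarrow\cdots$ of non-initial objects. Each of the
countably many pairs of morphisms $Z_m\to\Gamma$ and $f:X\to\Gamma$ is
treated at some stage $n\geq m$. If $Z_n\times_\Gamma X$ is not initial,
take it as $Z_{n+1}$. Otherwise $Z_n\to\Gamma$ factors through $\neg f$,
and we take $Z_{n+1}=Z_n$.

The functor $M=\mathrm{colim}_n\,\C(Z_n,-)$ preserves finite limits, and
$MS$ is nonempty. Since $0$ is strict, $M0$ is empty, so $M(\neg f)$ is
disjoint from the image of $Mf$. By construction these two sets cover
$M\Gamma$. Thus $M$ is a Henkin model.

Now choose such a model $M_n$ and an element $x_n\in M_nS_n$ for each $n$.
In the ultraproduct $K$, the class of $(x_n)$ lies in every $KS_n$.
\end{proof}

\end{document}
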